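\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{H}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nuc}[1]{\|#1\|_{\sigma,1}}
\newcommand{\fro}[1]{\|#1\|_{\sigma,2}}
\newcommand{\op}[1]{\|#1\|_{\sigma,\infty}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\argmin}{arg\,min}

\title{A short proof of the fast rate for\\ probabilistic low-rank matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

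\begin{document}
\maketitle

\begin{abstract}
In \emph{1-bit matrix completion}, a low-rank matrix has to be estimated from binary responses attached to randomly chosen entries. Lafond, Klopp, Moulines and Salmon showed that the nuclear-norm penalized likelihood estimator converges at a fast rate in Kullback-Leibler divergence, under non-uniform sampling. We give a short proof of their theorem. The penalty is kept inside the supremum of the likelihood process. This makes the mean of the supremum so small that Markov's inequality finishes the proof, with no peeling, no localization and no concentration inequality for empirical processes. The bound has an explicit constant and no remainder term, and for a non-zero matrix it does not require a convex loss. A similar argument, with one variance estimate added, gives their companion bound for a general regularization parameter.
\end{abstract}

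\section{Introduction}

Votes, survey answers and user preferences often come as a large table of binary responses, most of which are missing. A common model lets each response depend, through a link function, on one entry of an unknown $m_1\times m_2$ matrix of small rank $r$. The question is how well this matrix can be estimated from $n$ responses.

Davenport, Plan, van den Berg and Wootters \cite{DPBW} obtained a mean squared error of order $\sqrt{rd/n}$, where $d=m_1+m_2$, for uniform sampling. Cai and Zhou \cite{CZ} reached a similar rate for more general designs. Lafond, Klopp, Moulines and Salmon \cite[Theorem~2]{LKMS} then proved the fast rate $rd\log(d)/n$ for the nuclear-norm penalized estimator. This rate is minimax up to the logarithm \cite{KLMS}.

Their proof follows a scheme developed for real-valued observations \cite{NW,Klopp}. The error is first confined to a set of nearly low-rank matrices. This set is peeled into shells, each shell is treated by symmetrization, contraction and Massart's concentration inequality, and the failure probabilities are summed. Peeling is also used in \cite{ACL} for general Lipschitz losses, and in \cite{LW}, where it is refined to reduce the remainder term for the quadratic and Huber losses. The shortest alternative we know replaces peeling by convexity, as in van de Geer \cite{vdG} and Chinot, Lecu\'e and Lerasle \cite{CLL}. That route still has to choose a neighborhood of the true parameter, prove concentration of the empirical process on it, and extend the conclusion outside it.

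The present proof omits all of these steps. Let $\Phi$ be the negative log-likelihood, $\bar X$ the true matrix and $\lambda$ the regularization parameter, and let $D(X)=\EE[\Phi(X)-\Phi(\bar X)]$. We study one non-negative random variable, a maximum over the whole parameter set:
\begin{equation}\label{eq:W}
W:=\max_{\|X\|_\infty\le\gamma}\Big\{\tfrac34D(X)-\big(\Phi(X)-\Phi(\bar X)\big)-\lambda\nuc{X-\bar X}\Big\}.
\end{equation}
The excess risk of the estimator is at most $4W$ plus a term of the desired order. Symmetrization and contraction replace the fluctuations of $\Phi$ by a random linear form. The last term of \eqref{eq:W} cancels this form unless its operator norm exceeds $\lambda$, which is rare. As a result, $\EE W$ is $d$ times smaller than the desired bound, and Markov's inequality gives confidence $1-1/d$. Beyond elementary facts, this proof quotes only the Golden--Thompson inequality.

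The ingredients are known. Suprema with a negative offset were used in place of localization by Liang, Rakhlin and Sridharan \cite{LRS}, and regularizers serve as offsets in Zhang's book \cite{Zhang}. Bounding the mean excess of a supremum over a penalty is a familiar device in model selection \cite{BBM}. Kanade, Rebeschini and Va\v{s}kevi\v{c}ius \cite{KRV} obtain high-probability offset bounds by proving a concentration inequality. Their observation that an offset controls the variance also underlies our proof of Theorem~\ref{th1}. What we have not seen elsewhere is that the two offsets in \eqref{eq:W}, a fraction of $D$ and the penalty centered at $\bar X$, together make such a concentration step unnecessary for the fast rate.

\subsection*{Notation}
Set $m:=\min(m_1,m_2)$, $M:=\max(m_1,m_2)$, $d:=m_1+m_2$ and $x_+:=\max(x,0)$. On $\RR^{m_1\times m_2}$ we use the scalar product $\langle X|X'\rangle:=\tr(X^\top X')$. The nuclear, Frobenius and operator norms are $\nuc{X}$, $\fro{X}$ and $\op{X}$, and $\|X\|_\infty:=\max_{k,l}|X_{k,l}|$. For $p,q\in(0,1)$, and for matrices $P,Q$ with entries in $(0,1)$, let
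\[
\kl(p,q):=p\log\frac pq+(1-p)\log\frac{1-p}{1-q},\qquad
\KL(P,Q):=\frac1{m_1m_2}\sum_{k,l}\kl(P_{k,l},Q_{k,l}).
\]
The link function acts on matrices entrywise.

\section{Main results}\label{sec:main}

The model and the assumptions are those of the two theorems of \cite{LKMS}, which concern a binary alphabet. Fix $\gamma>0$ and a differentiable link $f:[-\gamma,\gamma]\to(0,1)$. The unknown matrix $\bar X$ has rank $r$ and belongs to $\cX:=\{X\in\RR^{m_1\times m_2}:\|X\|_\infty\le\gamma\}$. The data are i.i.d.\ pairs $(\omega_i,Y_i)_{i=1}^n$, where $\omega_i$ is a position in the matrix, $Y_i\in\{1,2\}$, and
\[
\PP\big(\omega_i=(k,l)\big)=\pi_{k,l},\qquad \PP(Y_i=1\mid\omega_i)=f(\bar X_{\omega_i}).
\]
The losses $\ell_1:=-\log f$ and $\ell_2:=-\log(1-f)$ are assumed convex. Given $\lambda>0$, the estimator is any
\begin{equation}\label{eq:est}
\hat X\in\argmin_{X\in\cX}\big\{\Phi(X)+\lambda\nuc{X}\big\},
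\quad\text{where}\quad \Phi(X):=\frac1n\sum_{i=1}^n\ell_{Y_i}(X_{\omega_i}).
\end{equation}
The link enters the bounds through two constants, taken to be finite and positive:
\[
L_\gamma:=\sup_{|x|\le\gamma}\max\Big(\frac{|f'(x)|}{f(x)},\frac{|f'(x)|}{1-f(x)}\Big),
\qquad
K_\gamma:=\inf_{|x|\le\gamma}\frac{f'(x)^2}{8f(x)(1-f(x))}.
\]
In particular, both losses are $L_\gamma$-Lipschitz. Two conditions limit how far the design may be from uniform.

\begin{assumption}\label{A1}
For some $\mu\ge1$, every entry satisfies $\pi_{k,l}\ge1/(\mu m_1m_2)$.
\end{assumption}

\begin{assumption}\label{A2}
For some $\nu\ge1$, all the marginals $R_k:=\sum_l\pi_{k,l}$ and $C_l:=\sum_k\pi_{k,l}$ are at most $\nu/m$.
\end{assumption}

Let $E_i$ be the matrix with a one in position $\omega_i$ and zeros elsewhere. Let $\varepsilon_1,\dots,\varepsilon_n$ be independent uniform signs, independent of the data. The score and its Rademacher counterpart are
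\[
\bar\Sigma:=\nabla\Phi(\bar X)=\frac1n\sum_{i=1}^n\ell'_{Y_i}(\bar X_{\omega_i})E_i,
\qquad
\Sigma_R:=\frac1n\sum_{i=1}^n\varepsilon_iE_i.
\]
We first state the companion bound, in which $\lambda$ is left free.

\begin{theorem}\label{th1}
Under H\ref{A1}, the following holds with probability at least $1-1/d$, simultaneously for all positive $\lambda\ge2\op{\bar\Sigma}$:
\[
\KL\big(f(\bar X),f(\hat X)\big)\le
\frac{8\mu^2}{K_\gamma}\,m_1m_2\,r\,\Big(\lambda^2+c^*L_\gamma^2\big(\EE\op{\Sigma_R}\big)^2\Big),
\qquad c^*:=81\cdot512 .
\]
\end{theorem}

The main theorem gives the rate for an explicit $\lambda$. Its proof does not use Theorem~\ref{th1}.

\begin{theorem}\label{th2}
Suppose that H\ref{A1} and H\ref{A2} hold and that $n\ge2m\log(d)/(9\nu)$. Set $\lambda=6L_\gamma\sqrt{2\nu\log(d)/(mn)}$. With probability at least $1-1/d$,
\[
2K_\gamma\frac{\fro{\hat X-\bar X}^2}{m_1m_2}
\le\KL\big(f(\bar X),f(\hat X)\big)
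\le648\,\frac{\nu\mu^2L_\gamma^2}{K_\gamma}\,\frac{Mr\log(d)}{n}.
\]
If $\bar X\ne0$, this remains true without convexity of $\ell_1$ and $\ell_2$.
\end{theorem}

\begin{remark}
These statements imply Theorems~1 and~2 of \cite{LKMS}, with the same $\lambda$ and the same range of $n$. There the probabilities are $1-2/d$ and $1-3/d$. Each upper bound is the maximum of a term of the above form and a remainder $8\mu eM_\gamma\sqrt{\log(d)}/n$, where $M_\gamma=2\sup_{|x|\le\gamma}|\log f(x)|$. In the proof given in \cite{LKMS}, and in the statements of \cite{KLMS}, the remainder has order $\sqrt{\log(d)/n}$ instead. It comes from the level at which peeling starts. Our bounds have no remainder, so they cover both versions.
\end{remark}

\section{Conclusion and future work}

The fast rate for 1-bit matrix completion follows from a bound on the mean of one penalized supremum. The argument uses the Lipschitz property of the loss, the quadratic growth of its expectation, the decomposability of the nuclear norm and an exponential moment of one random matrix. The factor $\log(d)$ remains. It has been removed for real-valued observations by sharper spectral estimates \cite{LW}, and it would be interesting to combine those estimates with the present argument.

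\begin{thebibliography}{99}\small
\bibitem{AW} R.~Ahlswede and A.~Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory}, 48, 2002.
\bibitem{ACL} P.~Alquier, V.~Cottet and G.~Lecu\'e. Estimation bounds and sharp oracle inequalities of regularized procedures with Lipschitz loss functions. \emph{Ann. Statist.}, 47, 2019. arXiv:1702.01402.
\bibitem{BBM} A.~Barron, L.~Birg\'e and P.~Massart. Risk bounds for model selection via penalization. \emph{Probab. Theory Related Fields}, 113, 1999.
\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{CZ} T.~T. Cai and W.-X. Zhou. A max-norm constrained minimization approach to 1-bit matrix completion. \emph{J. Mach. Learn. Res.}, 14, 2013.
\bibitem{CLL} G.~Chinot, G.~Lecu\'e and M.~Lerasle. Robust high dimensional learning for Lipschitz and convex losses. \emph{J. Mach. Learn. Res.}, 21, 2020.
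\bibitem{DPBW} M.~A. Davenport, Y.~Plan, E.~van den Berg and M.~Wootters. 1-bit matrix completion. \emph{Inf. Inference}, 3, 2014.
\bibitem{KRV} V.~Kanade, P.~Rebeschini and T.~Va\v{s}kevi\v{c}ius. Exponential tail local Rademacher complexity risk bounds without the Bernstein condition. arXiv:2202.11461, 2022.
\bibitem{Klopp} O.~Klopp. Noisy low-rank matrix completion with general sampling distribution. \emph{Bernoulli}, 20, 2014.
\bibitem{KLMS} O.~Klopp, J.~Lafond, \'E.~Moulines and J.~Salmon. Adaptive multinomial matrix completion. \emph{Electron. J. Stat.}, 9, 2015. arXiv:1408.6218.
\bibitem{LKMS} J.~Lafond, O.~Klopp, \'E.~Moulines and J.~Salmon. Probabilistic low-rank matrix completion on finite alphabets. In \emph{NIPS}, 2014. arXiv:1412.2632.
\bibitem{LT} M.~Ledoux and M.~Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{LRS} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. In \emph{COLT}, 2015.
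\bibitem{LW} D.~Liu and H.~Weng. Sharp bounds for multiple models in matrix completion. arXiv:2411.13199, 2024.
\bibitem{MZ} R.~Meir and T.~Zhang. Generalization error bounds for Bayesian mixture algorithms. \emph{J. Mach. Learn. Res.}, 4, 2003.
\bibitem{NW} S.~Negahban and M.~J. Wainwright. Restricted strong convexity and weighted matrix completion: optimal bounds with noise. \emph{J. Mach. Learn. Res.}, 13, 2012.
\bibitem{RFP} B.~Recht, M.~Fazel and P.~A. Parrilo. Guaranteed minimum-rank solutions of linear matrix equations via nuclear norm minimization. \emph{SIAM Rev.}, 52, 2010.
\bibitem{vdG} S.~van de Geer. High-dimensional generalized linear models and the lasso. \emph{Ann. Statist.}, 36, 2008.
\bibitem{Zhang} T.~Zhang. \emph{Mathematical Analysis of Machine Learning Algorithms}. Cambridge University Press, 2023.
\end{thebibliography}

\section{Appendix}

The proof of the main theorem consists of Section~\ref{proofth2} and Lemmas~\ref{lem:dist}--\ref{lem:mat}. Throughout, we write $\Delta:=X-\bar X$, $\hat\Delta:=\hat X-\bar X$, and
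\[
\rho:=\frac{\mu m_1m_2}{K_\gamma},\qquad
D(X):=\sum_{k,l}\pi_{k,l}\kl\big(f(\bar X_{k,l}),f(X_{k,l})\big).
\]
For a fixed $X\in\cX$, averaging over the two values of $Y_i$ gives
\begin{equation}\label{eq:means}
\EE[\Phi(X)-\Phi(\bar X)]=D(X),\qquad \EE\big[\ell'_{Y_i}(\bar X_{\omega_i})\mid\omega_i\big]=0.
\end{equation}
The sample takes finitely many values, so measurability is automatic. All maxima below are of continuous functions on non-empty compact sets.

\subsection{Proof of Theorem \ref{th1}}\label{proofth1}

Subtract the tangent at $\bar X$ from each loss:
\[
b_i(X):=\ell_{Y_i}(X_{\omega_i})-\ell_{Y_i}(\bar X_{\omega_i})-\ell'_{Y_i}(\bar X_{\omega_i})\Delta_{\omega_i},
\qquad B:=\frac1n\sum_{i=1}^nb_i.
\]
Each $b_i$ is a $2L_\gamma$-Lipschitz function of $X_{\omega_i}$ that vanishes at $\bar X$. It is non-negative by convexity, and $\EE b_i(X)=D(X)$ by \eqref{eq:means}. If $\lambda\ge2\op{\bar\Sigma}$, then $|\langle\bar\Sigma|\hat\Delta\rangle|\le\frac\lambda2\nuc{\hat\Delta}$, and Lemma~\ref{lem:basic} gives
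\begin{equation}\label{eq:breg}
B(\hat X)+\tfrac\lambda2\nuc{\hat\Delta}\le2\lambda\sqrt{\rho rD(\hat X)}\le\tfrac12D(\hat X)+2\rho r\lambda^2.
\end{equation}
Hence $\hat X$ lies in $\cC:=\{X\in\cX:\nuc{\Delta}\le4\sqrt{\rho rD(X)}\}$. If $r=0$, this forces $\hat X=\bar X$, so assume $r\ge1$. Define
\[
V:=\max_{\cC}\big\{\tfrac34D-B\big\},\qquad U:=\max_{\cC}\big\{\tfrac78D-B\big\}.
\]
These variables do not depend on $\lambda$, and $0\le V\le U$. By \eqref{eq:breg},
\begin{equation}\label{eq:DV}
D(\hat X)\le8\rho r\lambda^2+4V.
\end{equation}
Lemma~\ref{lem:comp}, applied to $B$ with $h=D/8$, bounds the means:
\[
\EE V\le\EE U\le\EE\max_{t\ge0}\Big\{16L_\gamma\op{\Sigma_R}\sqrt{\rho rt}-\frac t8\Big\}
=512L_\gamma^2\rho r\,\EE\op{\Sigma_R}^2=:A.
\]

For the variance, let $V_i'$ be the value of $V$ when $(\omega_i,Y_i)$ is replaced by an independent copy $(\omega_i',Y_i')$. The Efron--Stein inequality \cite[Theorem~3.1]{BLM} states that $\Var V\le\sum_i\EE(V-V_i')_+^2$. Choose a maximizer $X^*$ for $V$ as a function of the original sample. Using $X^*$ as a candidate for $V_i'$, and the fact that $b_i\ge0$, we get
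\[
V-V_i'\le\frac{2L_\gamma}{n}\big|(X^*-\bar X)_{\omega_i'}\big|.
\]
Moreover, $D(X^*)/8\le V+D(X^*)/8\le U$. Since $\omega_i'$ is independent of $X^*$, Lemma~\ref{lem:dist}(ii) yields
\[
\Var V\le\frac{2L_\gamma^2}{K_\gamma n}\,\EE D(X^*)\le\frac{16L_\gamma^2}{K_\gamma n}\,A\le\frac{A^2}{d}.
\]
The last step uses the lower bound of Lemma~\ref{lem:mom}, which gives $A\ge512L_\gamma^2M/(K_\gamma n)$, and $M\ge d/2$. By Chebyshev's inequality, $V\le2A$ with probability at least $1-1/d$. Insert this in \eqref{eq:DV}, then apply Lemma~\ref{lem:dist}(i) and the upper bound of Lemma~\ref{lem:mom}. \qed

\subsection{Proof of Theorem \ref{th2}}\label{proofth2}

The first inequality is Lemma~\ref{lem:dist}(i). Consider the variable $W$ of \eqref{eq:W}. Taking $X=\bar X$ shows that $W\ge0$. Taking $X=\hat X$ and using Lemma~\ref{lem:basic} shows that
\begin{equation}\label{eq:DW}
D(\hat X)\le8\rho r\lambda^2+4W.
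\end{equation}
Apply Lemma~\ref{lem:comp} on $\cX$ to $G=\Phi-\Phi(\bar X)$, with $h(X)=D(X)/4+\lambda\nuc{\Delta}$. By Lemma~\ref{lem:dist}(i) we have $\nuc{\Delta}^2\le m\fro{\Delta}^2\le m\rho D(X)/2$, so
\begin{align*}
\EE W
&\le\EE\max_{X\in\cX}\Big\{2L_\gamma\langle\Sigma_R|\Delta\rangle-\lambda\nuc{\Delta}-\tfrac14D(X)\Big\}\\
&\le\EE\max_{t\ge0}\Big\{\big(2L_\gamma\op{\Sigma_R}-\lambda\big)t-\frac{t^2}{2m\rho}\Big\}
=\frac{m\rho}2\,\EE\big(2L_\gamma\op{\Sigma_R}-\lambda\big)_+^2 .
\end{align*}
In the notation of Lemma~\ref{lem:mat}, $\lambda=2L_\gamma\tau$, so the last expectation is at most $\lambda^2/d^2$. As $m\le d/2$, we obtain $\EE[4W]\le\rho\lambda^2/d$. By Markov's inequality, $4W\le\rho\lambda^2$ with probability at least $1-1/d$. On this event, if $r\ge1$, Lemma~\ref{lem:dist}(i) and \eqref{eq:DW} give
\[
\KL\big(f(\bar X),f(\hat X)\big)\le\mu D(\hat X)\le9\mu\rho r\lambda^2
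=648\,\frac{\nu\mu^2L_\gamma^2}{K_\gamma}\,\frac{Mr\log(d)}n .
\]
Convexity of the losses has not been used.

If $r=0$, then $\bar X=0$. By \eqref{eq:means}, Lemma~\ref{lem:mat} applies to $\bar\Sigma/L_\gamma$, so $\op{\bar\Sigma}\le\lambda/2$ with probability at least $1-d^{-2}$. Convexity then gives $\Phi(X)+\lambda\nuc{X}\ge\Phi(0)+\frac\lambda2\nuc{X}$ on $\cX$, whence $\hat X=0$. \qed

\subsection{Linear Algebra and Distance Comparison}

The first lemma is a variant of the Hellinger comparison in \cite[Lemma~2]{DPBW}. The second rests on the matrix decomposition of \cite{RFP}.

\begin{lemma}\label{lem:dist}
Under H\ref{A1}, every $X\in\cX$ satisfies
\begin{enumerate}
\item[(i)] $2K_\gamma\fro{\Delta}^2/(m_1m_2)\le\KL\big(f(\bar X),f(X)\big)\le\mu D(X)$, and hence $2\fro{\Delta}^2\le\rho D(X)$;
\item[(ii)] $2K_\gamma\sum_{k,l}\pi_{k,l}\Delta_{k,l}^2\le D(X)$.
\end{enumerate}
\end{lemma}

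\begin{proof}
The function $\alpha:=\arcsin\sqrt f$ takes values in $(0,\pi/2)$, and $(\alpha')^2=(f')^2/(4f(1-f))\ge2K_\gamma$. Let $p=f(x)$ and $q=f(y)$. Jensen's inequality, the bound $\cos t\le e^{-t^2/2}$ for $|t|<\pi/2$, and the mean value theorem give
\begin{align*}
\kl(p,q)&\ge-2\log\Big(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Big)
=-2\log\cos\big(\alpha(x)-\alpha(y)\big)\\
&\ge\big(\alpha(x)-\alpha(y)\big)^2\ge2K_\gamma(x-y)^2 .
\end{align*}
Sum over the entries with the weights $1/(m_1m_2)$ or $\pi_{k,l}$, and use $1/(m_1m_2)\le\mu\pi_{k,l}$.
\end{proof}

\begin{lemma}\label{lem:basic}
Under H\ref{A1}, for every $\lambda>0$,
\[
\Phi(\hat X)-\Phi(\bar X)+\lambda\nuc{\hat\Delta}\le2\lambda\sqrt{\rho rD(\hat X)}\le\tfrac12D(\hat X)+2\rho r\lambda^2 .
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the orthogonal projections onto the column and row spaces of $\bar X$. Write $\hat\Delta=\Delta_1+\Delta_2$, with $\Delta_1:=P\hat\Delta+(I-P)\hat\Delta Q$ and $\Delta_2:=(I-P)\hat\Delta(I-Q)$. The two parts are orthogonal and $\rank\Delta_1\le2r$. By Lemma~\ref{lem:dist}(i),
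\[
\nuc{\Delta_1}\le\sqrt{2r}\,\fro{\hat\Delta}\le\sqrt{\rho rD(\hat X)}.
\]
The matrices $\bar X$ and $\Delta_2$ have orthogonal column spaces and orthogonal row spaces, so their nuclear norms add. Therefore
\[
\nuc{\hat X}\ge\nuc{\bar X}+\nuc{\Delta_2}-\nuc{\Delta_1}\ge\nuc{\bar X}+\nuc{\hat\Delta}-2\nuc{\Delta_1}.
\]
Substituting in $\Phi(\hat X)+\lambda\nuc{\hat X}\le\Phi(\bar X)+\lambda\nuc{\bar X}$, which holds by \eqref{eq:est}, proves the first inequality. The second is $2\sqrt{ab}\le a+b$.
\end{proof}

\subsection{Likelihood Deviation}

The usual symmetrization and contraction arguments allow a deterministic offset, as in \cite{MZ,Zhang}. We include the proof.

\begin{lemma}\label{lem:comp}
Let $G(X)=\frac1n\sum_{i=1}^ng(\omega_i,Y_i,X_{\omega_i})$, where $g$ is $\Lambda$-Lipschitz in its last argument. For every non-random, non-empty set $T\subset\cX$ and every non-random bounded function $h$ on $T$,
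\[
\EE\sup_{X\in T}\big\{\EE G(X)-G(X)-h(X)\big\}\le\EE\sup_{X\in T}\big\{2\Lambda\langle\Sigma_R|\Delta\rangle-h(X)\big\}.
\]
\end{lemma}

\begin{proof}
Put $g_i(X):=g(\omega_i,Y_i,X_{\omega_i})$, and define $g_i'$ in the same way from an independent sample. By Jensen's inequality and the symmetry of $g_i'-g_i$, the left side is at most
\[
\EE\sup_T\Big\{\frac1n\sum_i\varepsilon_i(g_i'-g_i)-h\Big\}\le\EE\sup_T\Big\{\frac2n\sum_i\varepsilon_ig_i-h\Big\}.
\]
Here we split the supremum in two and assigned $h/2$ to each sample. Next, for bounded functions $u,\varphi$ on $T$ and a uniform sign $\varepsilon$,
\[
2\,\EE\sup_T\{u+\varepsilon\varphi\}=\sup_{X,X'\in T}\big\{u(X)+u(X')+|\varphi(X)-\varphi(X')|\big\}.
\]
Condition on the sample and on all the signs but $\varepsilon_i$. By this identity and the Lipschitz property, replacing $g_i(X)$ by $\Lambda\Delta_{\omega_i}$ cannot decrease the expectation. Do so for $i=1,\dots,n$ in turn.
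\end{proof}

\subsection{Deviation of Matrices}

The next bound is obtained by the method of Ahlswede and Winter \cite{AW}. It uses the Golden--Thompson inequality: $\tr e^{H+H'}\le\tr(e^He^{H'})$ for real symmetric matrices $H,H'$ \cite[Section~IX.3]{Bhatia}.

\begin{lemma}\label{lem:mat}
Assume H\ref{A2} and $n\ge2m\log(d)/(9\nu)$, and set $\tau:=3\sqrt{2\nu\log(d)/(mn)}$. Let $\Sigma=\frac1n\sum_i\xi_iE_i$, where the pairs $(\omega_i,\xi_i)$ are i.i.d., $|\xi_i|\le1$ and $\EE[\xi_i\mid\omega_i]=0$. Then
\[
\PP\big(\op{\Sigma}>\tau\big)\le d^{-2}
\qquad\text{and}\qquad
\EE\big(\op{\Sigma}-\tau\big)_+^2\le\tau^2d^{-2}.
\]
\end{lemma}

\begin{proof}
Let $\theta:=4\log(d)/(n\tau)$, so that $\theta^2=8m\log(d)/(9\nu n)\le4$. The symmetric $d\times d$ matrices
\[
H_i:=\theta\xi_i\begin{pmatrix}0&E_i\\E_i^\top&0\end{pmatrix}
\]
are independent and centered, and have operator norm at most $2$. In the semidefinite order,
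\[
\EE H_i^2\preceq\theta^2\diag(R_1,\dots,R_{m_1},C_1,\dots,C_{m_2})\preceq\frac{8\log d}{9n}\,I.
\]
For $|x|\le2$, the exponential series gives $e^x-1-x\le\frac{e^2-3}4x^2\le\frac98x^2$. Thus $\EE e^{H_i}\preceq(1+\log(d)/n)I$. The largest eigenvalue of $\sum_iH_i$ is $n\theta\op{\Sigma}$. Removing one summand at a time, by Golden--Thompson and independence, we find
\[
\EE e^{n\theta\op{\Sigma}}\le\EE\tr e^{H_1+\dots+H_n}\le d\Big(1+\frac{\log d}n\Big)^n\le d^2 .
\]
So $Z:=4\log(d)\,(\op{\Sigma}/\tau-1)$ satisfies $\EE e^Z\le d^{-2}$. Both claims follow, because $\mathbf 1_{\{Z>0\}}\le e^Z$, $Z_+^2\le e^Z$ and $4\log d\ge1$.
\end{proof}

The last lemma is needed only for Theorem~\ref{th1}.

\begin{lemma}\label{lem:mom}
For any sampling distribution, $1/(mn)\le\EE\op{\Sigma_R}^2\le81\big(\EE\op{\Sigma_R}\big)^2$.
\end{lemma}

\begin{proof}
The lower bound follows from $\EE\fro{\Sigma_R}^2=1/n$ and $\fro{\Sigma_R}^2\le m\op{\Sigma_R}^2$. For the upper bound we use the Hoffmann-J{\o}rgensen inequality \cite[Proposition~6.7]{LT}: if $N$ is the norm of a sum of independent symmetric random vectors $Z_i$, then for $s,t>0$,
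\[
\PP(N>2t+s)\le4\,\PP(N>t)^2+\PP\big(\max_i\|Z_i\|>s\big).
\]
Take $Z_i=\varepsilon_iE_i$, so that $N=n\op{\Sigma_R}$. For $s=t\ge1$ the last term vanishes. Also $a:=\EE N\ge\EE\op{Z_1}=1$ by Jensen's inequality, and $t\,\PP(N>t)\le a$. Hence
\[
\EE N^2=9\int_0^\infty2t\,\PP(N>3t)\,dt\le9\Big(1+8a\int_1^\infty\PP(N>t)\,dt\Big)\le81a^2. \qedhere
\]
\end{proof}

\end{document}
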